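# Level sets of random polynomials by rotating half a small sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gichev computed the mean Hausdorff measures of level sets of random polynomials on compact isotropy irreducible spaces. We give a short proof of his theorem for all levels, all codimensions and all rectifiable test sets. The rotations of half a small sphere are the fibres of one explicit smooth function, and these fibres are congruent. The coarea formula therefore gives the mean at a prescribed level directly, without a kinematic, Crofton or Kac–Rice formula. We also give short proofs of Gichev's $L^p$ estimates.

## 1. The theorems

Let $M=G/H$ be a compact connected Riemannian manifold of dimension $m\ge1$. Here $G$ is a compact Lie group acting transitively by isometries, and $H$ acts irreducibly on the tangent space at the base point. Write $\mathcal H^k$ for Hausdorff measure, $\varpi=\mathcal H^m(M)$ and $\varpi_k=\mathcal H^k(S^k)$. The norms $\|\cdot\|_a$ refer to the probability measure $dp=d\mathcal H^m/\varpi$.

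Let $\mathcal E\ne0$ be a finite-dimensional $G$-invariant subspace of real $L^2(M)$, orthogonal to the constants. Its elements are smooth, being matrix coefficients. Choose an orthonormal basis $f_0,\dots,f_d$ and put

$$
c=\sqrt{d+1},\qquad s^2=\frac1{mc^2}\sum_k\|\nabla f_k\|_2^2=\frac{|\operatorname{Tr}_{\mathcal E}\Delta|}{m\dim\mathcal E},
$$

$$
\rho(t)=\frac{\varpi_{d-1}}{c\,\varpi_d}\Big(1-\frac{t^2}{c^2}\Big)^{d/2-1}\qquad(|t|<c).
$$

Let $u$ be uniformly distributed on the unit sphere of $\mathcal E$. Its Leray measure at level $t$ is

$$
\ell_u(t)=\limsup_{\varepsilon\downarrow0}\frac1{2\varepsilon}\,\mathcal H^m\{t-\varepsilon\le u<t+\varepsilon\}.
$$

Given several such spaces $\mathcal E_1,\dots,\mathcal E_l$, we index their data by $j$ and take $u_1,\dots,u_l$ independent. As in [G], an *$r$-rectifiable set* is a $\sigma$-compact Lipschitz image of a bounded subset of $\mathbb R^r$.

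**Theorem A** ([G, Theorem 2]). *Let $X\subset M$ be $r$-rectifiable, $1\le r\le m$, and let $|t_j|\le c_j$.*

1. *If $1\le l\le r$, then*
$$
\mathsf E\,\mathcal H^{r-l}\Big(X\cap\bigcap_j\{u_j=t_j\}\Big)=\frac{\varpi_{r-l}}{\varpi_r}\,\mathcal H^r(X)\prod_{j=1}^l s_j\Big(1-\frac{t_j^2}{c_j^2}\Big)^{(d_j-1)/2}.
$$

2. *For every $l\ge1$,*
$$
\mathsf E\,\mathcal H^{r}\Big(X\cap\bigcap_j\{u_j\ge t_j\}\Big)=\mathcal H^r(X)\prod_{j=1}^l\int_{t_j}^{c_j}\rho_j(t)\,dt.
$$

3. *For almost every $t\in[-c,c]$ we have $\mathsf E\,\ell_u(t)=\varpi\rho(t)$. For every bounded or nonnegative Borel function $f$,*
$$
\mathsf E\int_M f(u)\,d\mathcal H^m=\varpi\int_{-c}^c f(t)\rho(t)\,dt.
$$

Two details of the statement printed in [G] need correction. First, the last integral over $M$ is written there with $dp$, but $f=1$ shows that the factor $\varpi$ requires $d\mathcal H^m$. Second, part 1 contains $0^0$ when $d_j=1$ and $|t_j|=c_j$. We show that it must then be read as $1/2$.

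The other principal results of [G] concern norms. Put
$$
\gamma_a=\frac{2^{a/2}}{\sqrt\pi}\,\Gamma\Big(\frac{a+1}2\Big),\qquad \kappa=cs.
$$

**Theorem B** ([G, Theorems 3 and 4], with a better constant in part 3).

1. *For $a>-1$,*
$$
\mathsf E\int_M|u|^a\,dp=\frac{c^a\,\Gamma(\frac{a+1}2)\,\Gamma(\frac{d+1}2)}{\sqrt\pi\,\Gamma(\frac{a+d+1}2)}.
$$
*This tends to $\gamma_a$ as $d\to\infty$. It is less than $\gamma_a$ if $a<0$ or $a>2$, greater if $0<a<2$, and equal if $a=0$ or $2$.*

2. *For $a\ge2$ we have $\mathsf E\|u\|_a\le\gamma_a^{1/a}<\sqrt{(a+1)/e}$. For $a\ge1$ the same bounds hold for $\limsup_{d\to\infty}\mathsf E\|u\|_a$.*

3. *We have $\mathsf E\|u\|_\infty<\sqrt{2m\ln\max(1,\kappa)}+C_M$, where $C_M$ depends only on $M$.*

The leading constant for part 3 in [G] is $e^{m-1/2}+\varepsilon$, which exceeds $\sqrt{2m}$.

## 2. Earlier proofs and what is new

The only complete proof of Theorem A that I know is Gichev's. He maps $M$ into a sphere, as Edelman and Kostlan [EK] did for random polynomials of one variable. Parts 1 and 2 then follow by repeated use of Federer's kinematic formula for rectifiable sets [F, 3.2.48]. Part 3 also uses real analyticity, Sard's theorem and a theorem of Morse theory.

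Akhiezer and Kazarnovskii reproved part 1 for eigenspaces when $X=M$, $l=m$ and all $t_j=0$. Their first proof [AK1] treats one eigenvalue and uses the kinematic formula. Their second [AK2, Theorem 5] uses a double fibration and a ring of normal densities. The usual proofs of the kinematic formula itself [F, H] construct an incidence set, or its lift to the rotation group, and compute Jacobians there.

Another route is the Kac–Rice formula. For almost every level it follows at once from the coarea formula, and the difficulty is to reach a prescribed level. Armentano, Azaïs and León [AAL] do this for very general fields on open sets. They use a Bulinskaya lemma, truncation, continuity in the level and Crofton's formula.

**The new step is the proof of Proposition 2.** We apply the coarea formula to a rotation angle instead of to $u$. Every fibre of this angle has the same law, so a formula for the average fibre is already a formula for each fibre. The argument takes place on $X$ itself and treats all $l$ equations at once. It needs no incidence set, transversality, continuity in the level, induction on $l$ or rectifiability of intermediate intersections. The proposition is a form of the classical kinematic formula, and only its proof is claimed as new.

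The other ideas are classical. Lemma 1 is essentially Takahashi's argument [T]. Finding a constant from one example goes back to Barbier [B], and computing mean volumes by Fubini is Robbins's method [R]. The sweep by tangent half-lines in Step 1 is familiar from Mamikon's visual calculus [AM]. Section 5 uses standard Gaussian and net arguments; compare [K, Chapter 6] and [BL].

The only tool from geometric measure theory is the deterministic coarea formula, on which [G] also relies. Write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Coarea formula** ([F, 3.2.22]). *Let $X$ be an $r$-rectifiable subset of a Riemannian manifold, $A\subset X$ a Borel set, and $1\le l\le r$. If $\Phi=(\phi_1,\dots,\phi_l)$ is a smooth map from a neighbourhood of $A$ to $\mathbb T^l$, then*

$$
\int_{\mathbb T^l}\mathcal H^{r-l}\big(A\cap\Phi^{-1}(\theta)\big)\,d\theta=\int_A|\nabla^X\phi_1\wedge\dots\wedge\nabla^X\phi_l|\,d\mathcal H^r. \tag{C}
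$$

Here $\nabla^X$ is the gradient projected to the approximate tangent plane $T_pX$, which exists almost everywhere. Federer states (C) for Lipschitz maps in Euclidean spaces. This suffices because (C) is local and our manifolds are locally isometric to Euclidean submanifolds.

## 3. Proof of Theorem A, parts 2 and 3

**Lemma 1.** *The map $\iota=(f_0,\dots,f_d)/c$ takes $M$ into $S^d$ and satisfies $|D\iota(\xi)|=s|\xi|$ for all tangent vectors $\xi$. Moreover $s>0$, so $d\ge m$.*

*Proof.* The function $\sum f_k^2$ and the quadratic form $q(\xi)=\sum(Df_k(\xi))^2$ do not depend on the orthonormal basis. Hence both are $G$-invariant. So $\sum f_k^2$ is constant and equals its integral $c^2$.

The eigenspaces of $q$ at the base point are $H$-invariant. Thus $q(\xi)=\lambda|\xi|^2$ there, and therefore everywhere. Taking the trace and integrating gives $m\lambda=\sum\|\nabla f_k\|_2^2=mc^2s^2$. This is positive because the $f_k$ are not constant. ∎

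Let $g$ be Haar distributed in $O(d+1)$. Its top row is uniform on $S^d$, so we may take

$$
u(p)=c\,\big(g\iota(p)\big)_0, \tag{1}
$$

where the coordinates of $\mathbb R^{d+1}$ are numbered $0,\dots,d$. For fixed $p$ the point $g\iota(p)$ is uniform on $S^d$. Hence $u(p)$ has density $\rho$, the density of $c$ times one coordinate on $S^d$.

By Fubini and independence, the left side of part 2 equals $\int_X\prod_j\mathsf P(u_j(p)\ge t_j)\,d\mathcal H^r$, which is the right side. In the same way,

$$
\mathsf E\int_M f(u)\,d\mathcal H^m=\int_M\mathsf E f(u(p))\,d\mathcal H^m=\varpi\int f\rho. \tag{2}
$$

It remains to treat the Leray measure. For each $p$, the condition $Du(p)=0$ defines a proper subspace of $\mathcal E$, since $s>0$. By Fubini, almost every $u$ therefore has a null set of critical points. Near any other point $u$ is a local coordinate, so the image of $\mathcal H^m$ under $u$ is absolutely continuous.

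By Lebesgue's differentiation theorem, the density of this image is $\ell_u$. For these $u$ the upper limit defining $\ell_u$ can be taken over rational $\varepsilon$, so $\ell_u(t)$ is jointly measurable. Now (2) says that $\int f(t)\,\mathsf E\ell_u(t)\,dt=\varpi\int f\rho$ for all Borel $f\ge0$. Thus $\mathsf E\ell_u=\varpi\rho$ almost everywhere. ∎

## 4. Proof of Theorem A, part 1

Let $N$ be any compact Riemannian manifold and $X\subset N$ an $r$-rectifiable set, with $1\le l\le r\le\dim N$. For $j=1,\dots,l$, suppose we are given:

- a smooth map $\iota_j:N\to S^{d_j}$ with $|D\iota_j(\xi)|=s_j|\xi|$, where $s_j>0$ is constant;
- a small sphere $\Sigma_j=\{x\in S^{d_j}:x_0=\tau_j\}$, where $|\tau_j|<1$;
- a $\sigma$-compact set $B_j\subset\Sigma_j$.

For independent Haar distributed $g_j\in O(d_j+1)$, put

$$
V(g_1,\dots,g_l)=\mathcal H^{r-l}\{p\in X:\ g_j\iota_j(p)\in B_j\text{ for all }j\}.
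$$

The function $V$ is Borel. Indeed, if $X$ and the $B_j$ are compact, an open cover of the set in braces still covers it after a small change of the $g_j$. So its approximating Hausdorff measures, defined by open covers, are upper semicontinuous. The general case follows by increasing unions.

**Proposition 2.** *There is a constant $C$, depending only on $r,d_1,\dots,d_l$, such that*

$$
\mathsf E V=C\,\mathcal H^r(X)\prod_j s_j\,\mathcal H^{d_j-1}(B_j). \tag{3}
$$

*Proof.* Both sides are additive in each $B_j$ and unchanged when $B_j$ is replaced by a congruent subset of $\Sigma_j$. Split $B_j$ according to the position and sign of the first nonzero coordinate among $x_1,\dots,x_{d_j}$. A signed permutation of these coordinates moves each piece into $\{x_1>0\}$. We may therefore assume

$$
B_j\subset\{x_0=\tau_j,\ x_1>0\}.
$$

*Step 1: the sweep.* Drop the index $j$. Put $z=x_0+ix_1$, and let $R_\theta$ multiply $z$ by $e^{i\theta}$ and fix the other coordinates. As the half-line $\{x_0=\tau,\ x_1>0\}$ rotates, it sweeps out the plane region $|z|>|\tau|$ exactly once. It passes through $z$ at the angle

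$$
\Theta(x)=\arg z-\arccos\frac{\tau}{|z|}\in\mathbb T,
$$

which is smooth on the open set $\{x\in S^d:|z|>|\tau|\}$.

Let $\Omega=\bigcup_\theta R_\theta B$, a $\sigma$-compact subset of this open set. The fibres of $\Theta$ in $\Omega$ are exactly the congruent sets $R_\theta B$. So (C), applied on $S^d$, gives

$$
\int_\Omega|\nabla\Theta|\,d\mathcal H^d=2\pi\,\mathcal H^{d-1}(B). \tag{4}
$$

*Step 2: coarea on $X$.* Put $\phi_j=\Theta_j\circ g_j\circ\iota_j$. Let $w_j(p)=\nabla^X\phi_j(p)$ if $g_j\iota_j(p)\in\Omega_j$, and $w_j(p)=0$ otherwise. Apply (C) to the set $A=\{p\in X:g_j\iota_j(p)\in\Omega_j\text{ for all }j\}$. This gives

$$
\int_{\mathbb T^l}V(R_{-\theta_1}g_1,\dots,R_{-\theta_l}g_l)\,d\theta=\int_X|w_1\wedge\dots\wedge w_l|\,d\mathcal H^r.
$$

By invariance of Haar measure, the integrand on the left has mean $\mathsf EV$ for every $\theta$. Therefore

$$
(2\pi)^l\,\mathsf EV=\int_X\mathsf E\,|w_1\wedge\dots\wedge w_l|\,d\mathcal H^r. \tag{5}
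$$

*Step 3: the mean at one point.* Fix $p$ and an orthonormal basis $\xi_1,\dots,\xi_r$ of $T_pX$, and again drop $j$. The point $x=g\iota(p)$ is uniform on $S^d$. Given $x$, the vectors $e_k=s^{-1}g\,D\iota(\xi_k)$ form a uniformly distributed orthonormal $r$-frame in $x^\perp$.

By the chain rule, when $x\in\Omega$ the coordinates of $w$ are $s\langle\nabla\Theta(x),e_k\rangle$. Hence $w$ has the same law as

$$
s\,\mathbf 1_\Omega(x)\,|\nabla\Theta(x)|\cdot\eta,
$$

where $\eta$ is independent of $x$ and consists of the first $r$ coordinates of a uniform point of $S^{d-1}$. By (4), the scalar factor has mean $2\pi s\,\mathcal H^{d-1}(B)/\varpi_d$.

The $w_j$ are independent, and scalars factor out of a wedge product. With independent $\eta_1,\dots,\eta_l$ we thus obtain

$$
\mathsf E|w_1\wedge\dots\wedge w_l|=\mathsf E|\eta_1\wedge\dots\wedge\eta_l|\ \prod_j\frac{2\pi s_j\,\mathcal H^{d_j-1}(B_j)}{\varpi_{d_j}}.
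$$

Substituting in (5) proves (3), with $C=\mathsf E|\eta_1\wedge\dots\wedge\eta_l|\big/\prod_j\varpi_{d_j}$. ∎

**The constant.** Since $r\le d_j$, we may take $N=X=S^r$ with the standard inclusions $S^r\subset S^{d_j}$. Take also $\tau_j=0$ and $B_j=\Sigma_j$. Then $V$ measures the intersection of $l$ independent uniform great hyperspheres of $S^r$, which is almost surely a great $(r-l)$-sphere. So (3) gives

$$
\varpi_{r-l}=C\,\varpi_r\prod_j\varpi_{d_j-1}. \tag{6}
$$

**Interior levels.** Suppose $|t_j|<c_j$ for all $j$. Take $N=M$, the maps of Lemma 1, $\tau_j=t_j/c_j$ and $B_j=\Sigma_j$. By (1), $\mathsf EV$ is the left side of part 1. Also

$$
\mathcal H^{d_j-1}(\Sigma_j)=\varpi_{d_j-1}(1-\tau_j^2)^{(d_j-1)/2}.
$$

So (3) and (6) give the right side.

**Extreme levels.** Suppose, say, $|t_1|=c_1$. By (1), $F=\{u_1=t_1\}$ is the fibre of $\iota_1$ over a uniform point of $S^{d_1}$. It is finite, because $\iota_1$ is an immersion of a compact manifold. When $d_1\ge2$, the right side of part 1 is zero, and so is the left:

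- If $r>l$, then $\mathcal H^{r-l}(F)=0$.
- If $l\ge2$, then $u_2$ almost surely avoids the value $t_2$ on $F$, since it is independent of $F$ and each $u_2(p)$ has a density.
- If $r=l=1$, then $\iota_1(X)$ is null in $S^{d_1}$, so $F\cap X$ is almost surely empty.

When $d_1=1$ we have $m=r=l=1$. Applying (C) to $\iota_1:M\to S^1$ gives $\mathsf E\,\#(F\cap X)=s_1\mathcal H^1(X)/(2\pi)$. This is part 1 with $0^0$ read as $1/2$, and Theorem A is proved. ∎

## 5. Proof of Theorem B

**Part 1.** Let $Q$ be independent of $u$, with $c^2Q$ chi-squared on $d+1$ degrees of freedom. Then $c\sqrt Q\,u$ is a standard Gaussian vector in $\mathcal E$. Since $\sum f_k(p)^2=c^2$, the variable $\sqrt Q\,u(p)$ is standard normal, and its $a$-th absolute moment is $\gamma_a$. By independence and Fubini,

$$
\mathsf E\int_M|u|^a\,dp=\mathsf E|u(p)|^a=\frac{\gamma_a}{\mathsf E\,Q^{a/2}},\qquad
\mathsf E\,Q^{a/2}=\Big(\frac2{d+1}\Big)^{a/2}\frac{\Gamma(\frac{a+d+1}2)}{\Gamma(\frac{d+1}2)}.
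$$

This is the stated formula, and $\mathsf EQ^{a/2}\to1$ by Stirling's formula. Since $Q$ is nonconstant with mean $1$, Jensen's inequality gives all the comparisons with $\gamma_a$.

**Part 2.** For $a\ge1$ we have $\mathsf E\|u\|_a\le(\mathsf E\|u\|_a^a)^{1/a}$, so part 1 gives the bounds by $\gamma_a^{1/a}$. Now apply Stirling's bound $\Gamma(x)<\sqrt{2\pi}\,x^{x-1/2}e^{-x+1/(12x)}$ at $x=(a+1)/2\ge1$:

$$
\gamma_a<\sqrt2\,e^{-5/12}\Big(\frac{a+1}e\Big)^{a/2}<\Big(\frac{a+1}e\Big)^{a/2}.
$$

**Part 3.** By (1) and Lemma 1, $u$ is $\kappa$-Lipschitz. Let $P$ be a maximal $1/\kappa$-separated subset of $M$. Comparing volumes gives $\#P\le n:=b\max(1,\kappa)^m$, where $b\ge e$ depends only on $M$. Every point lies within $1/\kappa$ of $P$, so for $a=2\ln n\ge2$,

$$
\|u\|_\infty\le1+\Big(\sum_{p\in P}|u(p)|^a\Big)^{1/a}.
$$

Since $\mathsf E|u(p)|^a\le\gamma_a$ and $n^{1/a}=\sqrt e$, it follows that

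$$
\mathsf E\|u\|_\infty\le1+(n\gamma_a)^{1/a}<1+\sqrt{1+2\ln n}.
$$

This proves part 3 with $C_M=1+\sqrt{1+2\ln b}$. ∎

## References

[AAL] D. Armentano, J.-M. Azaïs, J. R. León, *On a general Kac–Rice formula for the measure of a level set*, arXiv:2304.07424.

[AK1] D. Akhiezer, B. Kazarnovskii, *On common zeros of eigenfunctions of the Laplace operator*, arXiv:1605.07397.

[AK2] D. Akhiezer, B. Kazarnovskii, *Average number of zeros and mixed symplectic volume of Finsler sets*, arXiv:1802.02741.

[AM] T. M. Apostol, M. A. Mnatsakanian, *New Horizons in Geometry*, MAA, 2012.

[B] E. Barbier, *Note sur le problème de l'aiguille et le jeu du joint couvert*, J. Math. Pures Appl. (2) 5 (1860).

[BL] N. Burq, G. Lebeau, *Injections de Sobolev probabilistes et applications*, arXiv:1111.7310.

[EK] A. Edelman, E. Kostlan, *How many zeros of a random polynomial are real?*, Bull. Amer. Math. Soc. 32 (1995).

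[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[G] V. M. Gichev, *Metric properties in the mean of polynomials on compact isotropy irreducible homogeneous spaces*, arXiv:1205.6534.

[H] R. Howard, *The kinematic formula in Riemannian homogeneous spaces*, Mem. Amer. Math. Soc. 106 (1993), no. 509.

[K] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[R] H. E. Robbins, *On the measure of a random set*, Ann. Math. Statist. 15 (1944).

[T] T. Takahashi, *Minimal immersions of Riemannian manifolds*, J. Math. Soc. Japan 18 (1966).
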